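\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A converse to Williams' path decomposition]{A converse to Williams' path decomposition: the diffusions that Brownian motion can follow after a random time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williams showed that after certain random times, Brownian motion evolves as a three dimensional Bessel process independent of the past. We determine all the one dimensional diffusions which can play this role, the random time being arbitrary. They are those with drift $h'/h$, where $h$ is convex and, if the origin is an entrance boundary, $\int_{0}x\,dx/h(x)<\infty$. In particular, the Bessel process of dimension $d$ occurs if and only if $3\le d<5$. The conditions remain necessary when the diffusion is allowed to depend on the past. The random time can always be chosen to be a function of the path, and such that semimartingales are preserved by progressive enlargement. We also determine when it can be honest; among Bessel processes this happens only for $d=3$. Each of the entrance diffusions in our class gives an analogue of Williams' decomposition at a pseudo-stopping time. A version in $\RR^{n}$ is also proved.
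\end{abstract}
\maketitle

\section{Introduction}
After a stopping time, a Brownian motion $B$ starts afresh. After other random times it may start something else. The model result is Williams' decomposition (\cite{W74}). Let $\sigma$ be the last zero of $B$ before it hits $1$, and $\rho$ the time of the maximum of $B$ on $[0,\sigma]$. Then $B_\rho$ is uniform on $(0,1)$, and the path leaves this level downwards as a three dimensional Bessel process. At time $\sigma$ it leaves $0$ upwards as another such process, independent of the past. The time $\sigma$ is honest, that is, it is the end of an optional set. The time $\rho$ is not honest, but it is a pseudo-stopping time: $\EE M_\rho=\EE M_0$ for every bounded martingale $M$ (\cite{W02,NY}). Using enlargements of filtrations, Nikeghbali (\cite{N}) obtained decompositions at times of both kinds for Az\'ema's supermartingales and for recurrent and transient diffusions.

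Let $(\F_t)$ be the usual filtration of $B$. A random time $\tau$ is any finite nonnegative random variable, possibly defined on an extension of the probability space. For a path $w$ we write $w^{t}=w_{\cdot\wedge t}$ and $\theta_tw=w_{t+\cdot}-w_t$. We put $\F_\tau=\sigma(\tau,B^\tau)$, and we denote by $(\F^\tau_t)$ the progressive enlargement of $(\F_t)$ with $\tau$.

If $L$ is honest, the submartingale $Y_t=\PP[L\le t\,|\,\F_t]$ is positive after $L$, and its increasing part is constant after $L$. Every $(\F_t)$ local martingale $M$ then satisfies
\begin{equation}\label{gross}
M_t-M_L=\widetilde M_t+\int_L^t\frac{d\langle M,Y\rangle_u}{Y_u},\qquad t\ge L,
\end{equation}
where $\widetilde M$ is an $(\F^L_t)$ local martingale (\cite{Az,Ba,JY,Je}). This formula accounts for the Bessel process of dimension $3$. There is no such formula after a general random time, and it is natural to ask which other diffusions can appear in a path decomposition. The aim of this paper is to answer this question.

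Sufficient conditions for a Markov property at a random time were given in \cite{MSW,Ja,Mi}. The closest converse results are those of Jacobsen and Pitman (\cite{JP}) for Markov chains, and of Pittenger (\cite{Pi}) in continuous time. They describe the times after which the process itself is Markov, conditionally independent of the past given the present, in terms of last exit times and stopping times. They do not apply to the increments after $\tau$, nor to laws depending on the past, as at Williams' time $\rho$. Pitman and Tang (\cite{PT1,PT2}) asked which laws $\theta_\tau B$ can have when no independence is required; they embedded the meander, the three dimensional Bessel process and the bridge. Vidmar and Warren (\cite{VW}) found new splitting times in countable sets analogous to the set of local minima.

We consider diffusions $X$ with $X_0=0$, with arbitrary scale function $s$ and speed measure, of two types:
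\begin{enumerate}
\item[(R)] $X$ is a regular diffusion on an open interval $I$ containing $0$;
\item[(E)] $X$ is regular on $I=(0,r)$, and $0$ is an entrance boundary to which $X$ never returns, so that $s(0+)=-\infty$.
\end{enumerate}
A \emph{window} is an interval $V=(p,q)\ni0$ with $p,q\in I$ in case (R), and an interval $V=(0,q)$ with $q\in I$ in case (E). We write $\zeta=\inf\{t>0: w_t\notin V\}$, and $T_y$ for the hitting time of $y$.

\begin{rem}\label{excluded}
Entrance into the negative half line is symmetric to (E). Reflecting barriers need not be considered, since they would give $B$ two local extrema with the same value. Interior points crossed in one direction only would give $B$ a point of increase or decrease, which is also impossible (\cite{DEK}).
\end{rem}

\begin{defn}
The \emph{fragment} after $\tau$ in $V$ is the path $(\theta_\tau B)^\zeta$. We say that $X$ \emph{follows} $\tau$ in $V$ if this fragment has the law of $X^\zeta$ and is independent of $\F_\tau$.
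\end{defn}

\begin{defn}
We say that $X$ is \emph{admissible} (on $I$, or on a window) if its generator there is
$$\frac12\frac{d^2}{dx^2}+\frac{h'(x)}{h(x)}\frac{d}{dx}\qquad\text{with $h$ positive and convex,}$$
and if, in case (E), $\int_{0}x\,dx/h(x)<\infty$.
\end{defn}

Here $h=(s')^{-1/2}$. For smooth $s$, convexity of $h$ means that $s$ has a nonpositive Schwarzian derivative, or that the drift $b=h'/h$ satisfies $b'+b^2\ge0$. The paper is organized as follows.

In Section 2, we show that only admissible diffusions can occur after a random time. This holds even if the diffusion and the window depend on the past, or on any other information.

In Section 3, we prove our main result (Theorem \ref{main}): \emph{$X$ follows a random time in every window if and only if it is admissible.} The time can be chosen to be a function of $B$ which satisfies the $(\mathcal H')$ hypothesis. In case (E) it can be honest if and only if $h'(0+)>0$ (Theorem \ref{honest}), so the remaining decompositions all require non honest times. We then extend Williams' decomposition at $\rho$ to all admissible diffusions of type (E) (Theorem \ref{pseudo}). We end with a version in $\RR^n$, under regularity assumptions (Theorem \ref{multi}).

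\section{Necessary conditions and examples}
\subsection{Some facts about $h$-transforms}
In this subsection $V$ is a bounded connected open subset of $\RR^n$ with $0\in\overline V$. The function $h>0$ is convex on $V$ if $n=1$, and smooth and subharmonic if $n\geq2$. Let $P_x$ be Wiener measure started at $x\in V$. Let $Q_x$ be the law of the solution of $dX=dW+\nabla\log h(X)\,dt$ started at $x$ and stopped at $\zeta$. We use the same symbols for expectations. Put
$$\Lambda_t=\int_0^t\frac{\Delta h}{2h}(w_u)\,du,\qquad t<\zeta .$$
For $n=1$ this means $\int_V\ell^y_t\,h''(dy)/2h(y)$, where $\ell$ is the local time. The functional $\Lambda$ is continuous and increasing. The formulae of It\^o--Tanaka and Girsanov (\cite{RY}) give, for $F\geq 0$ depending on the path up to $t$,
\begin{equation}\label{dens}
Q_x[F;\,t<\zeta]=h(x)^{-1}P_x\big[F\,h(w_t)e^{-\Lambda_t};\,t<\zeta\big].
\end{equation}
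If $h$ is bounded, then $h(w)e^{-\Lambda}$ is a bounded martingale on $[0,\zeta)$. Hence, on paths stopped at $\zeta$,
\begin{equation}\label{dens2}
Q_x=h(x)^{-1}\,h(w_{\zeta-})\,e^{-\Lambda_{\zeta-}}\cdot P_x ,
\end{equation}
where $h(w_{\zeta-})$ denotes the limit of the bounded submartingale $h(w_t)$.

By an \emph{$h$-process} we mean a continuous process $X$ with $X_0=0$ and $0<\zeta<\infty$ which, given its past at a time $u\in(0,\zeta)$, continues with the law $Q_{X_u}$. We set
$$m(u)=\EE\Big[\frac1{h(X_u)};\,u<\zeta\Big],\qquad \Gamma=\int_0^\infty m(u)\,du=\EE\int_0^\zeta\frac{du}{h(X_u)} .$$

\begin{lem}\label{gamma}
\begin{enumerate}
\item The function $m$ is nonincreasing. If $\int_0^\infty e^{-u}m(u)\,du<\infty$, then $\Gamma<\infty$.
\item If $X$ is of type \textup{(E)} and $V=(0,q)$, then $\frac12\Gamma\le\int_0^qx\,dx/h(x)\le2\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
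(1). By \eqref{dens}, $m(u+v)\le m(u)\sup_xP_x(\zeta>v)$. The supremum decays exponentially in $v$, because $V$ is bounded.

(2). Since $\int_0h^{-2}=\infty$ and $h$ is convex, $h(0+)=0$ and $h$ is increasing. The speed measure is $2h^2dx$. With $H(y)=\int_0^yh$, the Green function of $X$ gives
$$\Gamma=2\int_0^qh(x)\int_x^q\frac{dy}{h(y)^2}\,dx=2\int_0^q\frac{H(y)}{h(y)^2}\,dy .$$
The first inequality follows from $H(y)\le yh(y)$. For the second, let $g=\sqrt H$, so that $2\Gamma=\int_0^q(g')^{-2}$. By the Cauchy--Schwarz inequality, $y/g(y)\le y^{-1}\int_0^ydx/g'(x)$. Hardy's inequality then gives $\int_0^q(y/g)^2\le4\int_0^q(g')^{-2}$. As $y/h=\frac12(y/g)(1/g')$, a second use of the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{The necessary conditions}
The increments of $B$ after a \emph{fixed} time are Brownian, whatever $\tau$ may be. So the fragment cannot favour rare events too much. The next lemma makes this precise, in any dimension.

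\begin{lem}\label{test}
Let $\tau$ be a random time, $\mathcal H$ a $\sigma$-field for which $\tau$ is measurable, and $Q^\omega$ a regular conditional law of $\theta_\tau B$ given $\mathcal H$. For any Borel sets of paths $E_k$ with $P_0(E_k)>0$,
\begin{equation}\label{testineq}
\EE\Big[e^{-\tau}\int_0^\infty e^{-u}\liminf_{k\to\infty}\frac{Q^\omega(\theta_uw\in E_k)}{P_0(E_k)}\,du\Big]\le1 .
\end{equation}
\end{lem}
\begin{proof}
For each $t$ we have
$$P_0(E_k)=\PP(\theta_tB\in E_k)\ge\EE\big[\one_{\{\tau\le t\}}Q^\omega(\theta_{t-\tau}w\in E_k)\big].$$
Integrate against $e^{-t}dt$, put $t=\tau+u$, and apply Fatou's lemma.
\end{proof}

The link between cross-ratios and the Schwarzian derivative is classical in one dimensional dynamics (\cite[Chapter IV]{MS}). We need a version which assumes no smoothness.

\begin{lem}\label{cross}
Let $s$ be continuous and strictly increasing on an open interval $V$, and put $D(x,y)=(s(y)-s(x))/(y-x)$. Assume that, for all $u<v$ in $V$, the function $x\mapsto D(u,x)/D(x,v)$ is nondecreasing on $(u,v)$. Then $s$ is $C^1$, $s'>0$, and $h=(s')^{-1/2}$ is convex.
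\end{lem}
\begin{proof}
For $u<x<y<v$ we have $D(u,x)\le D(x,v)D(u,y)/D(y,v)$. Fixing $y<v$ to the right of a compact interval, we see that $s$ is locally Lipschitz.

Let $u<x<v$ be points of differentiability, and $\lambda=(v-x)/(v-u)$. Write $D_1=D(u,x)$, $D_2=D(x,v)$ and $D_3=D(u,v)=(1-\lambda)D_1+\lambda D_2$. Compare the value of the monotone function at $x$ with its limits at $u$ and $v$, and express that its logarithmic derivative at $x$ is nonnegative. This gives
$$s'(u)\le\frac{D_1D_3}{D_2},\qquad s'(v)\le\frac{D_2D_3}{D_1},\qquad s'(x)\ge\frac{D_1D_2}{D_3}.$$
Thus $s'>0$ wherever it exists, and
$$\lambda h(u)+(1-\lambda)h(v)\ge\frac{\lambda D_2+(1-\lambda)D_1}{\sqrt{D_1D_2D_3}}=\sqrt{\frac{D_3}{D_1D_2}}\ge h(x).$$
So $h$ is convex on a set of full measure, and it extends to a convex function on $V$. The extension is positive because $s$ is locally Lipschitz. Finally, $s$ is a primitive of the continuous function $h^{-2}$.
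\end{proof}

\begin{thm}\label{necessary}
Let $B$ be one dimensional, and let $\tau$, $\mathcal H$ and $Q^\omega$ be as in Lemma \ref{test}. For almost every $\omega$, the following holds. If $X$ is a diffusion of type \textup{(R)} or \textup{(E)}, $V$ is a window, and the law of $w^\zeta$ under $Q^\omega$ is that of $X^\zeta$, then $X$ is admissible on $V$.
\end{thm}
\begin{proof}
We use two countable families of sequences of events.
\begin{itemize}
\item For rationals $\alpha>0$ and $0<\beta<\gamma$, let $E_k$ be the event that $w$ makes $k$ round trips from $0$ to $\beta$ and back before leaving $(-\alpha,\gamma)$.
\item For rational $\eta>0$ and $\delta=\eta/k$, let $E'_k$ be the event that, for $j=0,\dots,k-1$, after first hitting $j\delta$ the path hits $(j+1)\delta$ before $(j-1)\delta$.
\end{itemize}
For almost every $\omega$, the integral in \eqref{testineq} is finite for all these sequences. Moreover, the dyadic quadratic variation of $B$ on $[0,t]$ is $t$ for all $t$, almost surely. So for almost every $\omega$, under $Q^\omega$, the quadratic variation of $w$ along the partitions $(j2^{-k}-\tau(\omega))_j$ is $t$. We fix such an $\omega$, and $X$ and $V$ as in the statement.

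\emph{The scale function.} If $[x-\alpha,x+\gamma]\subset V$, the increments of $X$ started at $x$ belong to $E_k$ with probability $R(x)^k$, where
$$R(x)=\frac{s(x)-s(x-\alpha)}{s(x+\beta)-s(x-\alpha)}\cdot\frac{s(x+\gamma)-s(x+\beta)}{s(x+\gamma)-s(x)} .$$
Also $P_0(E_k)=R_0^k$, where $R_0$ is the same expression with $s$ the identity. Suppose that $R(x)>R_0$ for some $x$. Then $R\ge R_1>R_0$ on an open set $O\subset V$, and
$$Q^\omega(\theta_uw\in E_k)/P_0(E_k)\ge(R_1/R_0)^k\,\PP(X_u\in O,\ u<\zeta).$$
Since $X$ spends a positive expected time in $O$ before $\zeta$, the integral in \eqref{testineq} would be infinite. Hence $R\le R_0$, and by continuity this holds for all real $\alpha,\beta,\gamma$. With $(u,x,y,v)=(x-\alpha,x,x+\beta,x+\gamma)$, the inequality reads
$$D(u,x)/D(x,v)\le D(u,y)/D(y,v).$$
By Lemma \ref{cross}, $s'=h^{-2}$ on $V$, with $h$ positive and convex.

\emph{The speed measure.} The process $N=s(X)$ is a local martingale on $(0,\zeta)$. The derivative of $s^{-1}$ is the locally Lipschitz function $h^2\circ s^{-1}$. By the It\^o--Tanaka formula,
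$$dX=dW+(h'/h)(X)\,d\langle W\rangle,\qquad\text{where } dW=h(X)^2dN .$$
The quadratic variation of $X$ along deterministic partitions converges in probability to $\langle W\rangle$. By our choice of $\omega$, $d\langle W\rangle=dt$. So $X$ has the announced generator.

\emph{The integral condition.} Assume type (E), so that $h$ is increasing. Take $2\eta<q$ and $x\in(0,\eta)$. For $\delta<x/2$, put $\sigma_j=s(x+j\delta)-s(x+(j-1)\delta)$. Then
$$2^kQ_x(\theta_0w\in E'_k)=\prod_{j=0}^{k-1}\frac{2\sigma_j}{\sigma_j+\sigma_{j+1}}=\sqrt{\frac{\sigma_0}{\sigma_k}}\ \prod_{j=0}^{k-1}\frac1{\cosh\big(\frac12\log(\sigma_{j+1}/\sigma_j)\big)} .$$
Since $\log s'$ is Lipschitz on $[x/2,2\eta]$, each factor of the last product is $1+O(\delta^2)$. Therefore
\begin{equation}\label{rise}
\lim_{k\to\infty}2^kQ_x(\theta_0w\in E'_k)=\frac{h(x+\eta)}{h(x)}\ge\frac{h(\eta)}{h(x)} .
\end{equation}
Now $P_0(E'_k)=2^{-k}$. By the Markov property, Fatou's lemma and our choice of $\omega$,
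$$\int_0^\infty e^{-u}\,\EE\big[1/h(X_u);\,u<T_\eta\big]\,du<\infty .$$
Lemma \ref{gamma}, applied in $(0,\eta)$, gives $\int_0^\eta x\,dx/h(x)<\infty$.
\end{proof}

\subsection{Some fundamental examples}
We shall see in Section 3 that all the admissible diffusions below do occur.

\subsubsection{Bessel processes}
For $d\ge2$, the Bessel process of dimension $d$ is of type (E), with $h(x)=x^{(d-1)/2}$. Convexity means $d\ge3$, and the integral condition means $d<5$. Dimensions $d<2$ are excluded by Remark \ref{excluded}. At the upper threshold, $h(x)=x^2(\log1/x)^\gamma$ is admissible near $0$ if and only if $\gamma>1$.

\subsubsection{Regular diffusions}
The drifts $\mu$, $\tanh x$ and $x$ are admissible. The drift $-x$ is not. Hence there is no random time after which $B$ is, conditionally on the past, a recurrent Ornstein--Uhlenbeck process up to its exit from a neighbourhood of $0$.

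\subsubsection{Decompositions of other diffusions}
Let $dS=dB+c(S)dt$ be a recurrent diffusion with scale function $s_0$. Suppose that after a random time $\tau$, conditionally on the past, $S$ is in some window a diffusion with scale function $s$. Apply Theorem \ref{necessary} to the Dubins--Schwarz Brownian motion of $s_0(S)$, at the time $\langle s_0(S)\rangle_\tau$. We find that $((s\circ s_0^{-1})')^{-1/2}$ is convex. In the decompositions at $\rho$ and $\sigma$ of \cite{W74,N}, the map $s\circ s_0^{-1}$ is a M\"obius map near the starting point, so this function is affine there. These decompositions are therefore the equality case of our condition.

\section{Path decompositions}
We now construct the random times. The idea is rejection sampling, with trials which become both shorter and less likely to succeed. The condition $\Gamma<\infty$ keeps the total waiting time finite. It plays the part of the integrability condition on an It\^o excursion measure; for $h(x)=x^a$, the bound $a<2$ is the one familiar from recurrent extensions of self-similar processes (\cite{Ri}).

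\subsection{Basic facts about trials and randomized times}
\subsubsection{Trials}
Let $V$ and $h$ be as in Subsection 2.1, with $h\le1$. A \emph{trial} from $x\in V$ runs a Brownian path from $x$. It fails, and ends, as soon as $\Lambda$ exceeds an independent standard exponential variable. If the path reaches $\partial V$ first, the trial ends there, and it is declared successful with probability $h(w_{\zeta-})$. By \eqref{dens} and \eqref{dens2}:
\begin{itemize}
\item the trial succeeds with probability $h(x)$;
\item given success, its path has the law $Q_x$;
\item its mean duration is $h(x)\,Q_x\big[\int_0^\zeta du/h(w_u)\big]$.
\end{itemize}
Trials can be performed one after another along $B$, each using the increments of $B$ from the end of the previous one. Their ends are stopping times once the filtration is enlarged with the independent auxiliary variables. Successive trials are therefore independent.

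\begin{prop}\label{construct}
Let $X$ be an $h$-process with $h\le1$ and $\Gamma<\infty$. Let $\widetilde X$ be $X$ continued after $\zeta$ with independent Brownian increments. There is a random time $\tau$, with $\EE\tau\le\Gamma$, such that $\theta_\tau B$ has the law of $\widetilde X$ and is independent of $\F_\tau$.
\end{prop}
\begin{proof}
For small $\varepsilon>0$, perform trials from independent starting points with law
$$\frac{\PP(X_\varepsilon\in dx,\ \varepsilon<\zeta)}{m(\varepsilon)\,h(x)} .$$
Each succeeds with probability $\PP(\varepsilon<\zeta)/m(\varepsilon)$, and has mean duration $m(\varepsilon)^{-1}\int_\varepsilon^\infty m(u)du$. Let $\tau_\varepsilon$ be the beginning of the first successful trial. By Wald's identity, $\EE\tau_\varepsilon\le\Gamma/\PP(\varepsilon<\zeta)$.

The first successful trial is independent of the preceding failures, and after its end $B$ starts afresh. Hence $\theta_{\tau_\varepsilon}B$ is independent of $(\tau_\varepsilon,B^{\tau_\varepsilon})$. Its law is that of $\theta_\varepsilon\widetilde X$ given $\{\varepsilon<\zeta\}$, which converges weakly to the law of $\widetilde X$.

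The pairs $(\tau_\varepsilon,B)$ are tight. Let $(\tau,B)$ be a limit in law as $\varepsilon\to0$, realized on an extension of the probability space. The map $(t,w)\mapsto(t,w^t,\theta_tw)$ is continuous for locally uniform convergence. So the independence and the law pass to the limit, and $\EE\tau\le\Gamma$ by Fatou's lemma.
\end{proof}

Thus $B$ is the concatenation of three independent pieces: the path up to $\tau$, a copy of $X^\zeta$, and a Brownian motion.

\subsubsection{Removing the randomization}
We recall two facts (\cite{Az,Je}; see also \cite[Section 3.1]{N}). Let $L$ be an honest time of a Brownian filtration which avoids stopping times, and let $A^L$ be the dual predictable projection of $\one_{\{L\le t\}}$. Then $A^L_\infty$ is a standard exponential variable. Moreover, every martingale remains a semimartingale after initial enlargement with $A^L_\infty$.

We apply this to $L_j=\sup\{t\le j+1:B_t=B_j\}$, using the first coordinate of $B$ if $n\ge2$, and we put $\Xi_j=\exp(-A^{L_j}_\infty)$. This variable is a function of $\theta_jB$. It is uniform on $(0,1)$ and independent of $\F_j$. The proof of the next lemma adapts Lindenstrauss' proof of Lyapunov's convexity theorem (\cite{Li}).

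\begin{lem}\label{pure}
Let $\xi$ be a random vector and $N$ a positive integer valued random variable. There are measurable functions $\xi'$ and $N'$ of $B$ such that $(\xi',N',B^{N'})$ has the law of $(\xi,N,B^N)$. On $\{N'=j\}$, $\xi'$ is a function of $B^j$ and $\Xi_j$.
\end{lem}
\begin{proof}
Consider the sequences $(\varphi_j)$ in $L^\infty(\F_\infty)$ with
$$\varphi_j\ge0,\qquad\sum_j\varphi_j\le1,\qquad\EE[\varphi_j|\F_j]=\PP(N=j|\F_j).$$
They form a convex set, which is compact for the product of the weak$^*$ topologies and contains $(\PP(N=j|\F_\infty))_j$. Taking expectations shows that $\sum\varphi_j=1$ throughout this set. Let $(\varphi_j)$ be an extreme point.

Suppose that $A=\{\varphi_i>\delta,\ \varphi_j>\delta\}$ has positive probability for some $i<j$ and $\delta>0$. Put
$$g=\delta\one_A\Big(\Xi_j-\frac{\EE[\Xi_j\one_A|\F_j]}{\PP(A|\F_j)}\Big).$$
Then $|g|\le\delta\one_A$ and $\EE[g|\F_j]=0$. Also $g\ne0$ on $A$, because $\Xi_j$ almost surely differs from any given $\F_j$ measurable variable. Replacing $(\varphi_i,\varphi_j)$ with $(\varphi_i\pm g,\varphi_j\mp g)$ contradicts extremality. So $\varphi_j=\one_{\{N'=j\}}$ for some function $N'$ of $B$, and $(N',B^{N'})$ has the law of $(N,B^N)$.

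Under $\PP(\cdot|N'=j)$, the conditional law of $\Xi_j$ given $\F_j$ has no atoms. Applying its distribution function to $\Xi_j$ gives a uniform variable independent of $\F_j$. We use this variable to draw $\xi'$ from the conditional law of $\xi$ given $B^j$ and $\{N=j\}$.
\end{proof}

\subsubsection{A bound on a projection}
\begin{lem}\label{proj}
Let $X$ be admissible and follow $\tau$ in $V$. Let $T$ be the time at which the fragment ends. There is a constant $C$ such that, for every $t$,
$$\EE\Big[\frac{\one_{\{\tau<t<T\}}}{h(B_t-B_\tau)}\,\Big|\,\F_t\Big]\le C .$$
\end{lem}
\begin{proof}
In case (R), $1/h$ is bounded on $V$. In case (E), take $2\eta<q$; only the event $A=\{\tau<t<T,\ B_t-B_\tau<\eta\}$ matters. Let $\Phi\ge0$ be $\F_t$ measurable. On $A$, it is a function of $(\tau,B^\tau)$ and of the fragment up to time $t-\tau$. Independence and the Markov property of $X$ give
$$\EE\big[\Phi\one_A\,Q_{B_t-B_\tau}(\theta_0w\in E'_k)\big]=\EE\big[\Phi\one_A\one_{\{\theta_tB\in E'_k\}}\big]\le2^{-k}\,\EE\Phi .$$
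We conclude by \eqref{rise} and Fatou's lemma.
\end{proof}

\subsection{The characterization theorem}
\begin{thm}\label{main}
For a diffusion $X$ of type \textup{(R)} or \textup{(E)}, the following are equivalent.
\begin{enumerate}
\item For every window there is a random time $\tau$ such that the fragment after $\tau$ has the law of $X^\zeta$ and is independent of $\tau$.
\item For every window there is an $\F_\infty$ measurable time $\tau$ such that $X$ follows $\tau$, and every $(\F_t)$ semimartingale is an $(\F^\tau_t)$ semimartingale.
\item $X$ is admissible.
\end{enumerate}
In particular, the Bessel process of dimension $d$ follows a random time if and only if $3\le d<5$.
\end{thm}
\begin{proof}
Clearly (2) implies (1). Theorem \ref{necessary}, with $\mathcal H=\sigma(\tau)$, shows that (1) implies (3).

Assume (3) and fix a window $V$. The function $h$ is bounded and Lipschitz on $V$, and we normalize it so that $h\le1$ there. We have $\Gamma<\infty$: in case (R) because $1/h$ is bounded on $V$, and in case (E) by Lemma \ref{gamma}. Let $\tau$ be given by Proposition \ref{construct}, and let $T$ be the end of the fragment.

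\emph{Semimartingales are preserved for $\tau$.} By localization, it suffices to consider $M=\int H\,dB$ with $\EE\int_0^\infty H^2dt<\infty$. As for any random time, $M^\tau$ is an $(\F^\tau_t)$ semimartingale (\cite{JY,Je}). Let $(\mathcal K_u)$ be the usual augmentation of the filtration $\F_\tau\vee\sigma((\theta_\tau B)^u)$, and write $X$ for the fragment and $b=h'/h$. Then
$$(\theta_\tau B)_u=W_u+\int_0^{u\wedge\zeta}b(X_r)\,dr ,$$
where $W$ is a $(\mathcal K_u)$ Brownian motion. Since $h'$ is bounded on $V$, Lemma \ref{proj} gives
$$\EE\int_0^{t_0}|H_t|\,|b(B_t-B_\tau)|\,\one_{\{\tau<t<T\}}\,dt\le C'\,\EE\int_0^{t_0}|H_t|\,dt$$
for all $(\F_t)$ predictable $H$ and all $t_0$. Approximating $H$ in $L^2(dt\otimes\PP)$ by elementary processes, we obtain
$$M_{\tau+u}-M_\tau=\int_0^uH_{\tau+r}\,dW_r+\int_0^{u\wedge\zeta}H_{\tau+r}\,b(X_r)\,dr .$$
So $M-M^\tau$ is a semimartingale in the filtration $(\mathcal K_{(t-\tau)^+})$, which contains $(\F^\tau_t)$. By Stricker's theorem (\cite[Chapter II]{Pr}), it is an $(\F^\tau_t)$ semimartingale.

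\emph{Passage to a function of $B$.} Apply Lemma \ref{pure} with $\xi=\tau$ and $N=\lfloor T\rfloor+1$, and write $\tau'=\xi'$. The past at $\tau$ and the fragment are functions of $(\tau,B^N)$. Hence $X$ follows $\tau'$.

Let $\PP_j=\PP(\cdot|N'=j)$, when this is defined. The law of $(\tau',B^j)$ under $\PP_j$ is absolutely continuous with respect to the law of $(\tau,B^j)$ under $\PP$. So $M$ is an $(\F^{\tau'}_t)$ semimartingale on $[0,j]$ under $\PP_j$. For $t\ge j$, and up to $\PP_j$ null sets, $(\F^{\tau'}_t)$ is contained in the initial enlargement of $(\F_t)$ with $\Xi_j$, in which $M$ is a semimartingale. By Stricker's theorem, $M$ is an $(\F^{\tau'}_t)$ semimartingale on $[j,\infty)$ under $\PP_j$.

Finally, the semimartingale property is preserved by countable mixtures of probabilities (\cite[Chapter II]{Pr}), and $\PP=\sum_j\PP(N'=j)\PP_j$.
\end{proof}

\subsection{Path decompositions at honest times}
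Recall that $L$ is honest if and only if, for every $t$, it agrees on $\{L<t\}$ with an $\F_t$ measurable variable.

\begin{thm}\label{honest}
Let $X$ be admissible and $V$ a window. Then $X$ follows an honest time of $(\F_t)$ in $V$ if and only if $X$ is of type \textup{(R)}, or is of type \textup{(E)} with $h'(0+)>0$. In particular, the only Bessel process which follows an honest time is that of dimension $3$.
\end{thm}
\begin{proof}
\emph{Necessity.} Let $X$ be of type (E) and follow the honest time $L$. Write $X$ for the fragment, $T=L+\zeta$, and $\Lambda(u,v)$ for the increment of $\Lambda$ along $X$ over $[u,v]$.

The martingale part of $Y_t=\PP[L\le t|\F_t]$ is $\int\kappa\,dB$ for some $\kappa$. By \eqref{gross}, the drift of $B$ after $L$ in $(\F^L_t)$ is $\kappa/Y$, and $dY=\kappa\,dB$ after $L$ in this filtration. On $(L,T)$ the drift is also $b(X)$, since $X$ is independent of $\F_L$. Hence $dY/Y=b(X)\,dX$ on this interval. The process $h(X)e^{-\Lambda}$ solves the same linear equation, so
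\begin{equation}\label{Yeq}
Y_T=Y_t\,\frac{h(q)}{h(B_t-B_L)}\,e^{-\Lambda(t-L,\zeta)},\qquad L<t<T .
\end{equation}

Fix $t$ with $\PP(L=t)=0$, and let $l_t$ be $\F_t$ measurable with $L=l_t$ on $\{L<t\}$. Let $\Omega_t\in\F_t$ be the event that $l_t<t$ and $B-B_{l_t}$ stays in $V$ on $(l_t,t]$. Then $\{L<t<T\}=\{L<t\}\cap\Omega_t$. Lemma \ref{proj} therefore gives $Y_t\le Ch(B_t-B_{l_t})$ on $\Omega_t$. Inserting this in \eqref{Yeq}, we get
$$0<Y_T\le Ch(q)\,e^{-\Lambda(t-L,\zeta)}\qquad\text{on }\{L<t<T\}.$$
Letting $t$ decrease to $L$ along a countable dense set, we find that $\Lambda(0+,\zeta)<\infty$ almost surely.

We may thus choose $\varepsilon\in(0,q)$ with $\PP(\Lambda(0+,T_\varepsilon)>1/2)\le1/4$. By the strong Markov property at $T_x$, we have $Q_x(\Lambda_{T_\varepsilon}>1/2)\le1/4$ for all $x\in(0,\varepsilon)$. Iterating, $Q_x(\Lambda_{T_\varepsilon}>j/2)\le4^{-j}$. So $Q_x[e^{\Lambda_{T_\varepsilon}}]$ is bounded in $x$. But by \eqref{dens2},
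$$Q_x\big[e^{\Lambda_{T_\varepsilon}}\big]=\frac{h(\varepsilon)}{h(x)}P_x(T_\varepsilon<T_0)=\frac{h(\varepsilon)}{\varepsilon}\cdot\frac{x}{h(x)} .$$
Hence $h'(0+)>0$.

\emph{Sufficiency.} Assume type (E) with $h'(0+)>0$. Let $P^{(3)}_x$ be the law of the three dimensional Bessel process stopped at $T_q$. By \eqref{dens2},
$$Q_x=\frac{x\,h(q)}{q\,h(x)}\,e^{-\Lambda_{T_q}}\cdot P^{(3)}_x .$$
Apply this to the paths after $T_x$ and let $x\to0$. The constant has a finite positive limit. So the law of $X^\zeta$ is $e^{-\Lambda_{T_q}}\cdot P_0^{(3)}$, normalized.

Cut $B$ into successive blocks. A block starts at a stopping time $S$, runs until $B-B_S$ hits $q$, and then lasts one more unit of time. Its \emph{candidate} is the last zero of $B-B_S$ before the hitting time of $q$. By Williams' theorem, the fragment after the candidate has the law $P_0^{(3)}$ and is independent of the past. Use the increment over the extra unit of time to accept the block with probability $e^{-\Lambda_{T_q}}$, computed on this fragment. Let $L$ be the candidate of the first accepted block. Then $X$ follows $L$.

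On $\{L<t\}$, the block containing $L$ is the first accepted block completed by time $t$ if there is one, and the current block otherwise. Within this block, $L$ is the last zero of $B-B_S$ before both $t$ and the hitting time of $q$. So $L$ is honest.

In case (R), normalize $h\le1$ on $V$. Run each block until $B-B_S$ leaves $V$, plus one unit of time. Take $S$ itself as the candidate, and accept with probability $h(w_\zeta)e^{-\Lambda_\zeta}$. The same argument applies.
\end{proof}

\subsection{An analogue of Williams' theorem at a pseudo-stopping time}
In Williams' decomposition at $\rho$, a Bessel process runs at least until it has moved by a uniformly distributed amount. This extends to every admissible diffusion of type (E), and in particular to all dimensions $3\le d<5$. By Theorem \ref{necessary}, it extends to no other entrance diffusion.

\begin{thm}\label{pseudo}
Let $X$ be admissible of type \textup{(E)}. Let $q\in I$, and normalize $h(q)=1$. There are $\F_\infty$ measurable variables $\rho$ and $U$ such that:
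\begin{enumerate}
\item $\rho$ is a pseudo-stopping time;
\item $U$ is uniform on $(0,1)$;
\item conditionally on $\F_\rho\vee\sigma(U)$, the process $\theta_\rho B$, stopped when it hits $h^{-1}(U)$, has the law of $X$ stopped at this level.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $k$ and put $q_j=h^{-1}(j/k)$. Perform $k$ successive trials along $B$, all from $q_1$. The $j$th trial takes place in $(0,q_j)$, with the function $(k/j)h$; the first is empty and successful. The $j$th trial succeeds with probability $1/j$. Its mean duration is at most $\Gamma/k$, where $\Gamma$ refers to the window $(0,q)$.

Let $S_j$ be the beginning of the $j$th trial, and $J$ the index of the \emph{last} success. The event $\{J=j\}$ depends only on trials $j,\dots,k$. So it is independent of $(S_j,B^{S_j})$, and its probability is
$$\frac1j\prod_{i=j+1}^k\Big(1-\frac1i\Big)=\frac1k .$$
Put $\rho_k=S_J$ and $U_k=J/k$, and let $\rho'_k$ be the end of trial $J$. Then $\EE\rho'_k\le\Gamma$. For every bounded $(\F_t)$ martingale $M$,
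$$\EE M_{\rho_k}=\frac1k\sum_{j=1}^k\EE M_{S_j}=\EE M_0 .$$

Let $(B,\rho,\rho',U)$ be a limit in law of $(B,\rho_k,\rho'_k,U_k)$ along a subsequence. Then $U$ is uniform. The continuous process $M$ is a measurable function of $B$, whose law does not depend on $k$. By Lusin's theorem, $(M,\rho_k)$ converges in law to $(M,\rho)$. Hence $\EE M_\rho=\EE M_0$.

Given $(\rho_k,B^{\rho_k})$ and $U_k=u_k$, the increments of $B$ on $[\rho_k,\rho'_k]$ are distributed as those of $X$ on $[T_{q_1},T_{h^{-1}(u_k)}]$. Now $T_{q_1}\to0$ as $k\to\infty$, and $y\mapsto T_y$ is almost surely continuous at each fixed $y$. So if $u_k\to u\in(0,1)$, this conditional law converges weakly to the law of $X$ on $[0,T_{h^{-1}(u)}]$. This gives (3) in the limit.

Properties (1)--(3) depend only on the law of $(\rho,U,B^{\rho'})$. It remains to apply Lemma \ref{pure} with $\xi=(\rho,U)$ and $N=\lfloor\rho'\rfloor+1$.
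\end{proof}

\subsection{Path decompositions in $\RR^n$}
Let $B$ be $n$ dimensional, and $V$ a bounded connected open set with $0\in\overline V$. We assume that there are a compact set $K\subset V$ and finitely many vectors $e_i$ with the following property: for almost every $x\in V$, one of the segments $[x,x+e_i]$ lies in $V$ and ends in $K$. This holds if $V$ is convex, or is a punctured ball with $n\ge2$.

Let $b:V\to\RR^n$ be smooth. Let $X$ be a continuous process with $X_0=0$ and $0<\zeta<\infty$, which solves $dX=dW+b(X)dt$ on $(0,\zeta)$. The drift may be singular at $0$ when $0\in\partial V$.

\begin{thm}\label{multi}
Suppose that the fragment after some random time $\tau$ has the law of $X^\zeta$ and is independent of $\tau$. Then $b=\nabla\log h$ for a positive subharmonic function $h$ on $V$, and
$$\EE\int_0^\zeta\frac{du}{h(X_u)}<\infty .$$
Conversely, if these conditions hold and $h$ is bounded, then $X$ follows an $\F_\infty$ measurable random time.
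\end{thm}
\begin{proof}
The converse follows from Proposition \ref{construct} and Lemma \ref{pure}.

For the direct part, let $\mu(dx)=\int_0^\infty e^{-u}\PP(X_u\in dx,\ u<\zeta)\,du$. By Girsanov's theorem, $\mu$ is absolutely continuous and charges every nonempty open subset of $V$. For a smooth path $\gamma:[0,v]\to\RR^n$ with $\gamma(0)=0$, let $E_k=\{\sup_{[0,v]}|w-\gamma|\le1/k\}$.

We use the Onsager--Machlup theorem (\cite[Chapter VI, Section 9]{IW}). It implies that if $x+\gamma$ lies in $V$, the probability that the increments of the diffusion started at $x$ belong to $E_k$, divided by $P_0(E_k)$, converges to $e^{J(x,\gamma)}$, where
$$J(x,\gamma)=\int_0^v\Big(b(x+\gamma)\cdot\dot\gamma-\tfrac12\big(|b|^2+\operatorname{div}b\big)(x+\gamma)\Big)dt .$$
By Lemma \ref{test} and Fatou's lemma,
\begin{equation}\label{OM}
\int\mu(dx)\,\one_{\{x+\gamma\subset V\}}\,e^{J(x,\gamma)}\le1/\EE e^{-\tau}
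\end{equation}
for every $\gamma$. Running $\gamma$ faster and faster, we see that \eqref{OM} also holds with $J$ replaced by the line integral of $b$ along $x+\gamma$. We now make three choices of $\gamma$.

First, suppose that $b$ has nonzero circulation along a smooth loop in $V$. Orient the loop so that the circulation is positive. It is then bounded below by a positive constant for all small translates of the loop. Running the loop many times contradicts \eqref{OM}. Hence $b=\nabla\log h$ for some smooth $h>0$.

Next, take $\gamma\equiv0$ and let $v\to\infty$. This gives $\Delta h/h=|b|^2+\operatorname{div}b\ge0$.

Finally, take for $\gamma$ the segments $[0,e_i]$. The exponential of the line integral is $h(x+e_i)/h(x)$. Summing over $i$, we get $\min_Kh\cdot\int d\mu/h<\infty$. Lemma \ref{gamma} concludes the proof.
\end{proof}

For example, let $X$ be Brownian motion conditioned to stay in a convex cone and started at its vertex, and let $V$ be the intersection of the cone with a ball centred at $0$. Here $h$ is harmonic and homogeneous of some degree $a$, and $X_1$ has a density proportional to $h(x)^2e^{-|x|^2/2}$. By scaling, $m(u)\sim cu^{-a/2}$ as $u\to0$. So $X$ follows a random time if and only if $a<2$. In the plane this means an angle larger than $\pi/2$, which is the threshold found by Burdzy and Shimura for the existence of cone points (\cite{Bu,Sh}). The same scaling argument shows that for $n\ge2$ and $a>0$, the diffusion started at $0$ with drift $ax/|x|^2$ follows a random time if and only if $a<2$.

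\end{document}
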